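# On Counting Quantifiers and Logics for Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend fixed-point logic with counting quantifiers over orders and predicates. The resulting logic has a decidable syntax and defines exactly the BPP queries on all finite structures, while a syntactic fragment defines exactly the queries in P. A single bounded-error model checker evaluates every formula in expected polynomial time, and every formula of the fragment in worst-case polynomial time. If promise-BPP equals promise-P, the model checker can be made deterministic. Under this standard hypothesis, the question of whether there is a logic for P therefore has a positive answer in its P-bounded form. Our time bounds are computable from the formula up to an additive constant. Gurevich's stricter form of the question, in which this constant must be computable too, remains open.

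## 1 Introduction

Many complexity classes can be described without mentioning machines. On ordered structures, polynomial time is the class of queries definable by fixed points [15, 23]. Counting has been treated in the same spirit. Kontinen [17] described the counting hierarchy by second-order majority quantifiers. Antonelli, Dal Lago and Pistone [2] described its levels by propositional quantifiers $\mathbf C^q_a$, asserting that a formula holds for at least a fraction $q$ of the values of the name $a$. They proposed such quantifiers, and their extension to predicates, as a logical foundation for randomized computation.

Two basic classes have resisted this treatment. The first is BPP, whose known logical descriptions rely on an undecidable side condition, namely that the error is bounded [1, 11]. The second is P itself, when the input is a structure with no given order. Whether there is a logic for this class was asked by Chandra and Harel [6] and by Gurevich [13], and is the central open problem of descriptive complexity. Here the undecidable side condition is that the answer must not depend on how the input is ordered.

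This paper shows that counting quantifiers can deal with both conditions at once. We introduce *counting fixed-point logic*, CFP, together with a fragment CFP₀, and obtain two main results.

1. **Unconditionally, CFP captures BPP and CFP₀ captures P, with randomized evaluation** (Theorem 4). The model checker has bounded error on every formula and every structure. For each formula it takes expected polynomial time, and for each formula of CFP₀ it takes worst-case polynomial time.
2. **If promise-BPP = promise-P, then CFP₀ is a P-bounded logic for P** (Theorem 5). That is, it has a deterministic model checker which runs in polynomial time for each formula.

It was known that the absence of a P-bounded logic for P would have consequences which are generally believed, such as P ≠ NP and the absence of p-optimal proof systems [7, 13]. The second result gives a consequence which is generally disbelieved: every language in E would have subexponential circuits infinitely often. We also determine exactly what deterministic evaluation of CFP₀ requires, in terms of algorithms for MajSAT (Theorem 7).

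There is one limitation. Our running times have the form $p_A(n)+c_A$. The polynomial $p_A$ is computable from the formula $A$, but we have no computable bound on the constant $c_A$. Gurevich's conjecture concerns logics for which the whole bound is computable, and we do not settle it. For BPP, we show that no relativizing argument can supply such a bound (Theorem 10).

Section 2 states the problem and explains the idea. Section 3 defines the logic, and Section 4 describes how its formulas are evaluated. The two main results are proved in Sections 5 and 6. Section 7 examines the role of time bounds.

## 2 On Counting Quantifiers, Symmetry, and Bounded Error

### 2.1 What Is a Logic for Polynomial Time?

Vocabularies are finite and relational, and structures are finite and nonempty. An algorithm receives a structure of *size* $n$ as the universe $[n]=\{1,\dots,n\}$, with $n$ in unary, and the tables of its relations.

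A $k$-ary *query* $Q$ assigns a $k$-ary relation to each structure of a given vocabulary, in a way that is preserved by isomorphisms. The query is in P, or in BPP, when the problem of deciding $\bar u\in Q(\mathfrak A)$ is.

A *logic* provides, for each vocabulary, a decidable set of formulas, each of which defines a query. A *model checker* is a single algorithm which, given $A$, $\mathfrak A$ and $\bar u$, decides whether $\mathfrak A\models A(\bar u)$. Nash, Remmel and Vianu [21] distinguish two forms of the question of a logic for P; see also [7].

**Definition 2.1 (P-Bounded Logic).** A logic is a *P-bounded logic for P* if it defines exactly the queries in P and has a deterministic model checker which, for each fixed formula, runs in time polynomial in the size of the structure. It is *effectively P-bounded* if, moreover, such a polynomial can be computed from the formula.

The second form is Gurevich's. Our results concern the first.

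### 2.2 From Unanimity to Majority

Let $M$ be a polynomial-time machine which reads graphs. We cannot decide whether its answer is always independent of the order of the vertices. We can, however, test this on all graphs much smaller than the input, and reject if a counterexample appears. Guards of this kind go back to Blass and Gurevich (see [13]). An order-independent machine is unaffected by the guard, and any other machine is eventually switched off.

The difficulty lies in the window of sizes at which $M$ already depends on the order but has not yet been caught. There the model checker must still give an order-independent answer. It may take as long as it likes to do so, since the window is finite. But it must notice that it is inside the window. If the intended meaning is "$M$ accepts under all orders", this may require finding one exceptional order among $n!$.

Suppose instead that the meaning is given by a counting quantifier: "$M$ accepts under at least half of the orders". The model checker runs $M$ on a few random orders. If the answers agree, their common value is very probably the majority value, and rare exceptional orders do not matter. If they disagree, the model checker has *proof* that it is inside the window, and it can afford to count all $n!$ orders.

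Bounded error is handled in the same way. A sample either reveals the majority answer, or gives strong evidence that the machine has broken its promise. In the latter case, exact counting is affordable.

## 3 Counting Fixed-Point Logic

As in [2], randomness is organized by *names* $a,b,\dots$. Each name $a$ has an arity $r(a)\ge1$ and comes with a binary symbol $\prec_a$ and an $r(a)$-ary symbol $P_a$. A *value* for $a$ on a given universe consists of a linear order and an $r(a)$-ary relation, which interpret these two symbols. We write $\Omega_a(n)$ for the set of values on $[n]$.

**Definition 3.1 (Formulas).** The formulas of CFP are generated by the grammar

$$A,B::=\alpha\ \mid\ \neg A\ \mid\ A\wedge B\ \mid\ \exists x\,A\ \mid\ [\mathbf{ifp}\,X\bar x.\,A](\bar y)\ \mid\ \mathbf C^{q,\delta}_aB .$$

Here $\alpha$ is an atom built from equality, a symbol of the vocabulary, a relation variable, $\prec_a$ or $P_a$. The *threshold* $q$ and the *margin* $\delta$ are rationals with $0<\delta\le q\le1-\delta$. The quantifier $\mathbf C^{q,\delta}_a$ binds $a$. The fragment CFP₀ consists of the formulas in which every counting quantifier has $q=\delta=\frac12$.

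An *instance* for $A$ is a finite nonempty universe with an interpretation of the vocabulary symbols, free variables and free names of $A$. We write $I[a\mapsto\omega]$ for the instance $I$ with the value $\omega$ assigned to $a$. Let

$$\ell(n)=\lfloor\log_2\log_2(n+1)\rfloor .$$

**Definition 3.2 (Semantics).** Satisfaction is defined by induction on formulas, for all sizes simultaneously. Atoms, connectives, $\exists$ and inflationary fixed points have their usual meaning [10]. For $\Theta=\mathbf C^{q,\delta}_aB$ and an instance $I$ for $\Theta$, let $\mu_\Theta(I)$ be the fraction of values $\omega$ such that $I[a\mapsto\omega]\models B$. Then:

- $I$ is a *defect* of $\Theta$ if $|\mu_\Theta(I)-q|<\delta$;
- $\Theta$ is *active at $n$* if it has no defect of size at most $\ell(n)$;
- for $I$ of size $n$, $I\models\Theta$ if and only if $\Theta$ is active at $n$ and $\mu_\Theta(I)\ge q$.

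Every formula generated by the grammar is admitted, whether or not it has defects. Counting quantifiers may be nested, and may occur inside fixed points.

**Example 1.** Let $B$ be a fixed-point formula saying that the last element of $\prec_a$ is at an even position. Its truth does not depend on the value of $a$. Hence $\mathbf C^{1/2,1/2}_aB$ has no defect, and says that the universe has even size.

**Example 2.** Let $B$ say that the first element of $\prec_a$ is red. Then $\mathbf C^{1/2,1/2}_aB$ has a defect of size 2, with one red element. On sizes up to 14 it says that at least half of the elements are red. On larger sizes it is false.

The following facts are proved in Appendix A.

**Lemma 1.** *Let $A$ be a formula of CFP.*

1. *Satisfaction of $A$ is preserved by isomorphisms. In particular, $A$ defines a query if it has no free names and no free relation variables.*
2. *One can compute from $A$ a polynomial $t_A$ with the following properties. Each subformula has at most $2^{t_A(n)}$ instances on $[n]$, and a deterministic algorithm $\mathtt{Exact}$ decides $I\models A$ in at most $2^{t_A(n)}$ steps.*
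3. *Whether a counting subformula of $A$ is active at $n$ can be decided within a polynomial time bound computable from $A$.*
4. *There is a number $n_A$ such that every counting subformula of $A$ which is active at some $n\ge n_A$ has no defect at all. If no counting subformula has a defect, one can take $n_A=1$.*

None of the model checkers below needs to know $n_A$.

## 4 Evaluating Counting Formulas

### 4.1 From Estimates to Truth Values

We first define a procedure $\mathtt{Quick}_A$, which on an instance returns $0$, $1$ or "?". It uses an *estimator* for each occurrence of a counting subformula.

**Definition 4.1 (Quick Evaluation).** Atoms are evaluated directly. Connectives, $\exists$ and fixed points are evaluated in the usual way by recursive calls, except that "?" is returned as soon as any call returns it.

Consider $\Theta=\mathbf C^{q,\delta}_aB$ and an instance $I$ on $[n]$. If $\Theta$ is not active at $n$, return $0$. Otherwise, for $b\in\{0,1\}$, the estimator of $\Theta$ supplies an estimate $\tilde p_b(I)$ of

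$$p_b(I)=\Pr_{\omega\in\Omega_a(n)}\big[\mathtt{Quick}_B(I[a\mapsto\omega])=b\big].$$

Return $1$ if $\tilde p_1(I)\ge q+\delta/2$. Failing that, return $0$ if $\tilde p_0(I)\ge1-q+\delta/2$. Failing both, return "?".

The estimator is *accurate at $n$* if $|\tilde p_b(I)-p_b(I)|\le\delta/4$ for both $b$ and for all instances $I$ on $[n]$.

**Lemma 2 (Estimation Lemma).** *Suppose that all estimators for $A$ are accurate at $n$, and let $I$ be an instance on $[n]$.*

1. *$\mathtt{Quick}_A(I)$ is either "?" or the truth value of $A$ in $I$.*
2. *If $n\ge n_A$, it is not "?".*

*Proof.* We prove both claims by induction on the subformulas of $A$. For a fixed point, the induction hypothesis shows that every completed stage is the true stage. The only other case needing an argument is an active formula $\Theta=\mathbf C^{q,\delta}_aB$. Write $\mu=\mu_\Theta(I)$.

By the first claim for $B$, we have $p_1\le\mu$ and $p_0\le1-\mu$. If $1$ is returned, then

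$$\mu\ge p_1\ge\tilde p_1-\delta/4>q .$$

If $0$ is returned, then

$$1-\mu\ge p_0\ge\tilde p_0-\delta/4>1-q ,$$

so that $\mu<q$. In both cases the answer is correct.

Now let $n\ge n_A$. By the second claim for $B$, we have $p_1=\mu$ and $p_0=1-\mu$. Since $\Theta$ is active, it has no defect, by Lemma 1(4). Hence either $\mu\ge q+\delta$ or $\mu\le q-\delta$. In the first case $\tilde p_1\ge q+3\delta/4$, and in the second $\tilde p_0\ge1-q+3\delta/4$. So "?" is not returned. ∎

Note that the first claim holds at every size, including those at which a formula has a defect and is still active.

### 4.2 Estimating by Sampling

Fix a counting quantifier with name $a$ and margin $\delta$, and let $s=\lceil\log_2(8n^2/\delta)\rceil$. Define a polynomial-time map

$$g:\{0,1\}^{ns+n^{r(a)}}\to\Omega_a(n)$$

as follows. The first $ns$ bits give each element of $[n]$ an $s$-bit key. The elements are ordered by key, with ties broken by their natural order. The remaining bits form the table of $P_a$.

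For uniform $z$, two keys coincide with probability at most $n^22^{-s}\le\delta/8$. Conditioned on all keys being distinct, $g(z)$ is uniform. Therefore, for every $E\subseteq\Omega_a(n)$,

$$\Big|\Pr_z[g(z)\in E]-\Pr_\omega[\omega\in E]\Big|\le\delta/8.\tag{1}$$

Before evaluating $A$, draw for each occurrence of a counting subformula an independent list of

$$N=\big\lceil32\,\delta^{-2}\,(2t_A(n)+n+|A|+3)\big\rceil$$

values $g(z)$. Here $\delta$ is the margin of that subformula and $|A|$ is the length of $A$. The *sampling estimator* lets $\tilde p_b(I)$ be the fraction of entries $\omega$ in the list for which $\mathtt{Quick}_B(I[a\mapsto\omega])=b$. The same list is used in all calls.

**Lemma 3.** *With sampling estimators, $\mathtt{Quick}_A$ runs within a worst-case polynomial time bound computable from $A$. The probability that some estimator is not accurate at $n$ is at most $2^{-t_A(n)-n-1}$.*

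*Proof.* Each clause makes polynomially many recursive calls, the recursion depth is at most $|A|$, and activity is decided by Lemma 1(3). All the polynomials involved are computable from $A$.

Fix an occurrence of $\mathbf C^{q,\delta}_aB$ and condition on the lists used inside $B$. Then $\mathtt{Quick}_B$ is a fixed function. For fixed $I$ and $b$, Hoeffding's inequality shows that $\tilde p_b(I)$ differs from its mean by more than $\delta/8$ with probability at most $2e^{-N\delta^2/32}$. By (1), this mean is within $\delta/8$ of $p_b(I)$. A union bound over occurrences, instances and $b$ gives a total failure probability of at most

$$|A|\cdot2^{t_A(n)}\cdot2\cdot2\cdot2^{-(2t_A(n)+n+|A|+3)}\le2^{-t_A(n)-n-1}.\qquad∎$$

## 5 Relating to P and BPP

We use the Immerman–Vardi theorem in its standard effective form [10, 15, 23]. From a polynomially clocked deterministic machine $M$, one can compute a formula $B(\bar x)$ of inflationary fixed-point logic with the following property. In every linearly ordered structure, $B(\bar u)$ holds exactly when $M$ accepts the encoding of the structure and of $\bar u$ determined by the order.

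**Theorem 4 (Randomized Capture).**

1. *CFP defines exactly the queries in BPP, and CFP₀ defines exactly the queries in P.*
2. *CFP has a randomized model checker which always halts and which, on every formula and every structure of size $n$, errs with probability at most $2^{-n-1}$.*
3. *From $A$ one can compute a polynomial $p_A$ such that this model checker takes expected time at most $p_A(n)$ whenever $n\ge n_A$. If $A$ is in CFP₀ and $n\ge n_A$, every run is correct and takes at most $p_A(n)$ steps.*

For a fixed formula and vocabulary, there are finitely many inputs of size less than $n_A$. So the time bounds hold on all inputs after adding a constant $c_A$.

*Proof.* The model checker runs $\mathtt{Quick}_A$ with sampling estimators. If the result is a bit, it outputs that bit. If the result is "?", it runs $\mathtt{Exact}$.

*Error.* By Lemma 2(1), a wrong answer requires an inaccurate estimator. Lemma 3 then gives the second claim.

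*Expected time.* Let $n\ge n_A$. By Lemma 2(2), a call to $\mathtt{Exact}$ also requires an inaccurate estimator. It thus has probability at most $2^{-t_A(n)}$ and costs at most $2^{t_A(n)}$ steps. So it adds at most $1$ to the expected time of $\mathtt{Quick}_A$.

*Worst-case time for CFP₀.* Let $A$ be in CFP₀ and $n\ge n_A$. We show by induction that $\mathtt{Quick}$ returns the truth value of each subformula, for *any* choice of nonempty lists. An active subformula $\Theta=\mathbf C^{1/2,1/2}_aB$ has no defect, so $b=\mu_\Theta(I)$ belongs to $\{0,1\}$. Thus $B$ has truth value $b$ under every value of $a$. By the induction hypothesis, $\tilde p_b=1$ and $\tilde p_{1-b}=0$. Hence $b$ is returned, and this is the truth value of $\Theta$. The other cases are immediate. In particular, $\mathtt{Exact}$ is never called, which completes the third claim.

*Definable queries lie in the stated classes.* For $n\ge n_A$, the procedure $\mathtt{Quick}_A$ takes polynomial time and returns the truth value with probability at least $3/4$. Smaller inputs can be handled by a finite table. So the query defined by $A$ is in BPP. If $A$ is in CFP₀, we may use the fixed one-element lists $(g(0\cdots0))$, by the preceding paragraph. The algorithm is then deterministic, and the query is in P.

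*Queries in the stated classes are definable.* Let $Q$ be in BPP. Choose a polynomial-time machine $M$ deciding $Q$ with error at most $1/3$. We may assume that it uses no coins on structures of size 1, and at most $n^r$ coins on structures of size $n\ge2$.

Let $a$ be a name of arity $r$. By the Immerman–Vardi theorem, there is a fixed-point formula $B(\bar x)$ saying that $M$ accepts when its input is encoded according to $\prec_a$ and its coins are read from the table of $P_a$, in the lexicographic order induced by $\prec_a$.

Since $Q$ is preserved by isomorphisms, for each fixed order $B(\bar u)$ agrees with "$\bar u\in Q(\mathfrak A)$" for at least two thirds of the relations $P_a$. Let $\Theta=\mathbf C^{1/2,1/6}_aB$. Then $\mu_\Theta\ge2/3$ when $\bar u\in Q(\mathfrak A)$, and $\mu_\Theta\le1/3$ otherwise. So $\Theta$ has no defect, is always active, and defines $Q$.

If $Q$ is in P, take $M$ deterministic. The fraction is then always $0$ or $1$, and $\mathbf C^{1/2,1/2}_aB$ defines $Q$. ∎

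**Remark 1.** The formulas constructed at the end of the proof have $n_A=1$. Every query in P or BPP therefore has a definition for which the computable bound $p_A$ holds on all inputs. The constant $c_A$ arises only for formulas with defects.

## 6 The Deterministic Case

### 6.1 A P-Bounded Logic for P

The following hypothesis is a standard equivalent of promise-BPP = promise-P.

> **(D)** Some deterministic algorithm, given a Boolean circuit $K$ and a rational $\varepsilon>0$, approximates the fraction of assignments satisfying $K$ within $\varepsilon$, in time polynomial in the input length and $1/\varepsilon$.

Impagliazzo and Wigderson [16] proved that (D) holds if some language in $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\gamma n}$, for some $\gamma>0$ and all sufficiently large $n$.

**Theorem 5 (Deterministic Capture).** *Assume (D). Then CFP has a deterministic model checker which takes at most $p_A(n)$ steps whenever $n\ge n_A$, for a polynomial $p_A$ computable from $A$. Consequently, both CFP₀ and CFP are P-bounded logics for P.*

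*Proof.* By induction on subformulas, we construct deterministic estimators which are accurate at every size, together with computable polynomial time bounds for $\mathtt{Quick}$.

Suppose this has been done for $B$, and consider $\mathbf C^{q,\delta}_aB$. Then $\mathtt{Quick}_B$ is a deterministic algorithm with a known polynomial time bound. This bound holds on all instances, since $\mathtt{Quick}_B$ never calls $\mathtt{Exact}$. Given $I$ and $b$, we can therefore build in polynomial time a circuit which accepts $z$ exactly when

$$\mathtt{Quick}_B\big(I[a\mapsto g(z)]\big)=b .$$

Let $\tilde p_b(I)$ be the result of applying (D) to this circuit with $\varepsilon=\delta/8$. By (1), we have $|\tilde p_b(I)-p_b(I)|\le\delta/4$. The new time bound is obtained by composing known polynomials, which completes the induction.

The model checker runs $\mathtt{Quick}_A$ with these estimators, and runs $\mathtt{Exact}$ if the result is "?". By Lemma 2(1), it is always correct. By Lemma 2(2), it calls $\mathtt{Exact}$ only on the finitely many inputs of size less than $n_A$. Hence it runs in polynomial time for each fixed $A$, and every definable query is in P. The converse inclusion is part of Theorem 4. ∎

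**Corollary 6.** *If there is no P-bounded logic for P, then promise-BPP ≠ promise-P. Moreover, for every $\gamma>0$, every language in E then has circuits of size less than $2^{\gamma n}$ for infinitely many $n$.*

### 6.2 From Model Checking to MajSAT, and Back

We now identify the exact assumption which CFP₀ requires. Let MajSAT be the set of Boolean circuits satisfied by at least half of their assignments, and let TAUT be the set of circuits satisfied by all of them.

Below, running countably many processes *in parallel* means giving the $j$-th process a share $2^{-j}$ of the steps. Each fixed process then suffers at most a polynomial slowdown.

**Theorem 7.** *The following are equivalent.*

1. *CFP₀ is a P-bounded logic for P.*
2. *Some deterministic algorithm deciding MajSAT runs in polynomial time on every polynomial-time decidable subset of TAUT. The polynomial may depend on the subset.*

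*Proof.* (2 ⇒ 1). Let $\mathcal M$ be such an algorithm and let $A$ be in CFP₀. A *budget* $k$ assigns a positive integer $k_\Theta$ to each counting subformula $\Theta$ of $A$. Define $\mathtt{Quick}^k$ as in Definition 4.1, except at an active formula $\Theta=\mathbf C^{1/2,1/2}_aB$.

There, for each $b\in\{0,1\}$, build a circuit $K_{I,b}(z,z')$ which is true exactly when $\mathtt{Quick}^k_B$ returns $b$ on both $I[a\mapsto g(z)]$ and $I[a\mapsto g(z')]$. Add unused gates from which $I$ and $b$ can be read. Run $\mathcal M$ on each of the two circuits for $(n+1)^{k_\Theta}$ steps. Return $b$ if $K_{I,b}$ is accepted, and "?" if neither circuit is. By induction, $\mathtt{Quick}^k$ has a polynomial time bound computable from $A$ and $k$, so these circuits can be built in polynomial time.

For every budget, any bit returned is correct. Indeed, suppose $K_{I,b}\in\mathrm{MajSAT}$. Then $\mathtt{Quick}^k_B$ returns $b$ for at least a fraction $1/\sqrt2$ of the strings $z$. By (1) and the induction hypothesis, $B$ has truth value $b$ for at least a fraction

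$$\frac1{\sqrt2}-\frac1{16}>\frac12$$

of the values of $a$. Hence $\Theta$ has truth value $b$.

We next choose a budget for which "?" is never returned at sizes $n\ge n_A$, working from the innermost quantifiers outwards. Suppose the choices inside $B$ have been made. If $\Theta$ has a defect, it is inactive at these sizes, and any $k_\Theta$ will do. Otherwise, consider the set

$$Y=\big\{K_{I,b}\ :\ I\text{ has size at least }n_A,\ \ b=\mathtt{Quick}^k_B(I[a\mapsto g(0\cdots0)])\big\}.$$

Since $\Theta$ has no defect, the truth value of $B$ does not depend on $a$. At these sizes $\mathtt{Quick}^k_B$ always returns that truth value, so $Y\subseteq\mathrm{TAUT}$. Also, $Y$ is decidable in polynomial time: read $I$ and $b$, check the two conditions, rebuild the circuit and compare. Hence $\mathcal M$ accepts the members of $Y$ in time polynomial in $n$, and a large enough $k_\Theta$ suffices.

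The model checker runs $\mathtt{Exact}$ and all the procedures $\mathtt{Quick}^k_A$ in parallel, and outputs the first bit obtained. It is always correct, and takes polynomial time for each fixed $A$. By Theorem 4, CFP₀ defines exactly the queries in P.

(1 ⇒ 2). Encode each circuit by a nonempty word whose length is at least its number of inputs, and regard words as ordered structures. Let $a$ be a unary name. For each polynomially clocked machine $D$, the Immerman–Vardi theorem gives a fixed-point formula $B_D$, computable from $D$, which says:

> if the structure is a word encoding a circuit $K$ which $D$ accepts, then $K$ is true on the assignment whose $j$-th bit tells whether the $j$-th position of the word belongs to $P_a$.

Let $\Theta_D=\mathbf C^{1/2,1/2}_aB_D$. This sentence has two properties.

- If $D$ accepts $K$ and the word for $K$ satisfies $\Theta_D$, then $K\in\mathrm{MajSAT}$.
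- If $D$ accepts only tautologies, then $B_D$ holds in every instance. So $\Theta_D$ has no defect and holds in every structure.

Given $K$, run in parallel an exhaustive algorithm for MajSAT and one process for each $D$. The process for $D$ accepts if both $D$ and the model checker for $\Theta_D$ accept $K$, and otherwise gives no answer. By the first property, the resulting algorithm decides MajSAT. By the second, it takes polynomial time on the language of any $D$ which accepts only tautologies. ∎

**Remark 2.** The second condition follows from (D): estimate the satisfying fraction within $1/10$, accept if the estimate is at least $3/4$, and otherwise count. It also follows from the existence of a p-optimal proof system for TAUT, which yields an algorithm for TAUT that is polynomial on each of its polynomial-time subsets [18]. Theorem 7 thus covers both derandomization and the sufficient condition of Chen and Flum [7].

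## 7 Time Bounds

### 7.1 Symmetry at Polynomial Cost

The guard in Definition 3.2 serves only to keep every formula within polynomial time. Without it, the same idea enforces isomorphism invariance at every level of complexity, and no unknown constant appears.

Let $M$ be any probabilistic machine which reads structures. Let $h_b(\mathfrak A)$ be the probability that $M$ halts with output $b$ on the image of $\mathfrak A$ under a uniformly random permutation. Put $Q_M(\mathfrak A)=b$ if $h_b(\mathfrak A)>1/2$, and leave it undefined if there is no such $b\in\{0,1\}$. Whatever $M$ is, the partial function $Q_M$ is invariant under isomorphisms.

**Proposition 8.** *Assume (D). There is a deterministic algorithm which, on $(M,\mathfrak A)$, outputs $Q_M(\mathfrak A)$ if this is defined and diverges otherwise. If $M$ decides a Boolean query $Q$ in time $T(n)$ with error at most $1/3$, then $Q_M=Q$, and the running time is bounded by one fixed polynomial in the input length and $T(n)$.*

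*Proof.* Let $h_{b,t}$ be the probability of output $b$ within $t$ steps, so that $h_{b,t}$ increases to $h_b$. Interleave two processes, each going through $t=1,2,4,\dots$.

The first computes $h_{0,t}$ and $h_{1,t}$ exactly, and outputs $b$ if $h_{b,t}>1/2$. It halts exactly when $Q_M(\mathfrak A)$ is defined.

The second estimates both numbers within $1/20$, using (D) and the random keys of Section 4.2. It outputs $b$ if the estimate of $h_{b,t}$ is at least $3/5$. Any such output is correct, because $3/5-1/20>1/2$. If $M$ decides $Q$ as stated, this process halts at the latest on reaching $t\ge T(n)$, because $2/3-1/20>3/5$. ∎

One cannot obtain an effectively P-bounded logic by putting a clock on this algorithm. Its output is invariant under isomorphisms, but its running time need not be.

### 7.2 Listing BPP

Call a probabilistic machine *bounded-error* if, on every input, it outputs some bit with probability at least $2/3$. A *listing of BPP* is a recursively enumerable set of bounded-error machines, each with polynomial expected time, such that every language in BPP is decided by one of them. Relative to an oracle, both the enumeration and the machines may query it.

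Specializing our model checker to one quantifier gives a listing.

**Proposition 9.** *BPP has a listing, and this holds relative to every oracle.*

*Proof.* For each polynomially clocked probabilistic machine $M$, list the following machine $M'$. On an input of length $n$, it rejects if $M$ has acceptance probability in $(1/3,2/3)$ on some input of length at most $\ell(n+1)$. This test takes polynomial time, as in Lemma 1(3).

Otherwise, $M'$ estimates the acceptance probability $\mu$ by sampling. It accepts if the estimate is at least $7/12$ and rejects if it is at most $5/12$. In the remaining case it computes $\mu$ exactly, in at most $2^{t(n)}$ steps for a polynomial $t$, and accepts when $\mu\ge1/2$.

Polynomially many samples make the estimate correct within $1/24$, except with probability $2^{-t(n)-2}$. With such an estimate, $M'$ correctly decides whether $\mu\ge1/2$. So $M'$ is bounded-error.

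If $M$ is bounded-error, then $M'$ decides the same language and counts exactly with probability at most $2^{-t(n)-2}$. If $M$ is not, then $M'$ rejects all long enough inputs at its first test. In both cases its expected time is polynomial. ∎

This listing uses expected time, and its time bounds contain unknown constants. A relativizing argument can remove neither feature. The proof is in Appendix B.

**Theorem 10.** *There is an oracle relative to which:*

1. *no listing of BPP consists of machines with worst-case polynomial time;*
2. *no listing of BPP can be enumerated together with polynomials bounding the expected times of its machines on all inputs.*

## 8 Related Works

The search for a logic for P began with Chandra and Harel [6]. Gurevich [13] conjectured that no effectively P-bounded one exists, and Dawar [8] related this to the existence of complete problems under first-order reductions. Natural candidates such as fixed-point logic with counting and rank logic fall short of P [5, 20], although the former captures it on classes of graphs with an excluded minor [12]. Fixed-point logic with counting counts elements of the structure, whereas the quantifiers used here count orders and relations.

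The P-bounded form of the question was isolated by Nash, Remmel and Vianu [21]. The closest result to Theorems 5 and 7 is due to Chen and Flum [7]. They proved that the order-invariant logic of Blass and Gurevich is P-bounded exactly when TAUT has a p-optimal proof system, which is generally conjectured to be false. Our Theorem 7 is modelled on theirs. Polynomial-time graph canonization would also give a logic for P, but the best bound we know of is quasipolynomial [3]. To our knowledge, no P-bounded logic for P had been derived from a derandomization hypothesis.

On the randomized side, the closest work is that of Eickmeyer and Grohe [11]. They captured BPP on unordered structures by using randomness to obtain an order, and our definability argument follows this idea. Their formulas must satisfy a gap condition, so their syntax is undecidable. Antonelli, Dal Lago, Davoli, Oitavem and Pistone [1] described BPP in arithmetic with measure quantifiers. They obtained enumerable subclasses by requiring the error bound to be provable. Whether those subclasses exhaust BPP concerns clocked machines, and is not decided here. Measure quantifiers over oracles were studied by Book, Vollmer and Wagner [4].

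Several other ingredients are borrowed. The named counting quantifier comes from [2], and its second-order reading from [17]. Looking back at small inputs is used by Ladner [19], and the logical guard is a variant of the one of Blass and Gurevich [13]. Falling back on exhaustive search with very small probability is a familiar way to obtain expected polynomial time, as in [9]. Theorem 10 adapts the oracle constructions of Sipser [22] and of Hartmanis and Hemachandra [14]. What is new is the use of a majority semantics under the guard. It lets one model checker remain correct inside the window of Section 2.2 without knowing where that window lies.

## 9 Conclusion

A counting quantifier gives a meaning to every program, including those which depend on the order of the input or fail to have bounded error. This meaning can be found quickly whenever the program keeps its promise, and slow evaluation can be confined to finitely many inputs when it does not. We obtained in this way a logic for BPP and, under the usual derandomization hypothesis, a P-bounded logic for P.

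Two questions remain. The first is whether the condition on MajSAT in Theorem 7 can be proved outright. The second is Gurevich's conjecture. If both the conjecture and (D) are true, then the two forms of the question have different answers, and the only obstacle to making CFP₀ effectively P-bounded is the additive constant in its running time.

## References

[1] M. Antonelli, U. Dal Lago, D. Davoli, I. Oitavem, and P. Pistone. Enumerating error bounded polytime algorithms through arithmetical theories. In *Proc. CSL*, 2024.

[2] M. Antonelli, U. Dal Lago, and P. Pistone. On counting propositional logic. arXiv:2103.12862, 2021.

[3] L. Babai. Canonical form for graphs in quasipolynomial time: preliminary report. In *Proc. STOC*, 2019.

[4] R. V. Book, H. Vollmer, and K. W. Wagner. Probabilistic type-2 operators and "almost"-classes. ECCC TR96-035, 1996.

[5] J.-Y. Cai, M. Fürer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica*, 12, 1992.

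[6] A. Chandra and D. Harel. Structure and complexity of relational queries. *J. Comput. Syst. Sci.*, 25, 1982.

[7] Y. Chen and J. Flum. On p-optimal proof systems and logics for PTIME. In *Proc. ICALP*, 2010.

[8] A. Dawar. Generalized quantifiers and logical reducibilities. *J. Log. Comput.*, 5, 1995.

[9] M. E. Dyer and A. M. Frieze. The solution of some random NP-hard problems in polynomial expected time. *J. Algorithms*, 10, 1989.

[10] H.-D. Ebbinghaus and J. Flum. *Finite Model Theory*. Springer, second edition, 1999.

[11] K. Eickmeyer and M. Grohe. Randomisation and derandomisation in descriptive complexity theory. *Log. Methods Comput. Sci.*, 7(3), 2011.

[12] M. Grohe. Fixed-point definability and polynomial time on graphs with excluded minors. *J. ACM*, 59, 2012.

[13] Y. Gurevich. Logic and the challenge of computer science. In *Current Trends in Theoretical Computer Science*. Computer Science Press, 1988.

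[14] J. Hartmanis and L. Hemachandra. Complexity classes without machines: on complete languages for UP. *Theor. Comput. Sci.*, 58, 1988.

[15] N. Immerman. Relational queries computable in polynomial time. *Inf. Control*, 68, 1986.

[16] R. Impagliazzo and A. Wigderson. P = BPP if E requires exponential circuits: derandomizing the XOR lemma. In *Proc. STOC*, 1997.

[17] J. Kontinen. A logical characterization of the counting hierarchy. *ACM Trans. Comput. Log.*, 10, 2009.

[18] J. Krajíček and P. Pudlák. Propositional proof systems, the consistency of first order theories and the complexity of computations. *J. Symb. Log.*, 54, 1989.

[19] R. E. Ladner. On the structure of polynomial time reducibility. *J. ACM*, 22, 1975.

[20] M. Lichter. Separating rank logic from polynomial time. In *Proc. LICS*, 2021.

[21] A. Nash, J. Remmel, and V. Vianu. PTIME queries revisited. In *Proc. ICDT*, 2005.

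[22] M. Sipser. On relativization and the existence of complete sets. In *Proc. ICALP*, 1982.

[23] M. Y. Vardi. The complexity of relational query languages. In *Proc. STOC*, 1982.

## Appendix

### A Proofs from Section 3

*Proof of Lemma 1.*

(1) We argue by induction on formulas. An isomorphism of instances induces a bijection between their values for $a$, so it preserves $\mu_\Theta$. Activity depends only on $\Theta$ and on the size. The remaining cases are standard.

(2) Consider bounds of the form $2^{t(n)}$, where $t$ is a polynomial with nonnegative coefficients computable from $A$. Sums and products of such bounds are again bounded in this way. The number of instances of any subformula has such a bound, and so does $|\Omega_a(n)|=n!\,2^{n^{r(a)}}$.

The algorithm $\mathtt{Exact}$ follows Definition 3.2. A connective needs at most two recursive calls, and $\exists$ needs $n$. A $k$-ary fixed point needs at most $n^k+1$ stages of $n^k$ calls each. A counting quantifier needs $|\Omega_a(n)|$ calls to compute $\mu_\Theta(I)$. To decide activity, it needs a further $|\Omega_a(m)|$ calls for each instance of each size $m\le\ell(n)\le n$. The claim follows by induction.

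(3) By the same count, the search for a defect takes at most $2^{t(\ell(n))}$ steps, for a computable polynomial $t$. Compute a number $c$ such that $t(m)\le c+2^m$ for all $m$. Then

$$2^{t(\ell(n))}\le2^c\cdot2^{2^{\ell(n)}}\le2^c(n+1).$$

(4) A counting formula with a defect of size $m$ is inactive at every $n$ with $\ell(n)\ge m$. The function $\ell$ is nondecreasing and unbounded, and $A$ has finitely many subformulas. Take $n_A$ large enough for all those which have a defect. ∎

### B Proofs from Section 7

*Proof of Theorem 10.* The second claim follows from the first. Given a bound $p$ on the expected time of a bounded-error machine, stop the machine after $100p$ steps. By Markov's inequality, it still gives its answer with probability at least $2/3-1/100$. A majority vote over a constant number of runs yields a bounded-error machine for the same language, with worst-case polynomial time.

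For the first claim, we construct $O\subseteq\mathbb N\times\{0,1\}^*$. The *block* $(e,n)$ is the set $\{e\}\times\{0,1\}^n$. A subset of a block is *clean* if its density in the block is at most $1/3$ or at least $2/3$. Let

$$L_e=\{1^n\ :\ O\text{ contains more than half of block }(e,n)\}.$$

If $O$ is clean on all blocks $(e,n)$, then $L_e\in\mathrm{BPP}^O$, by a single random query.

We fix $O$ on finitely many blocks at each stage, and may declare some indices $e$ *dead*. Number the oracle enumerators and the probabilistic oracle machines, and assume that a halting machine outputs a bit. Take a sequence of triples $(e,i,j)$, with $j\ge1$, in which each triple occurs infinitely often.

At stage $s$, first fix the $s$-th block as empty, unless it is already fixed. Let $(e,i,j)$ be the $s$-th triple. Do nothing more unless $e$ is not dead and enumerator $e$ outputs machine $i$ within $s$ steps, querying only fixed blocks. In that case choose $n\ge1$ such that block $(e,n)$ is not fixed and

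$$T:=jn^j<2^n/9 .$$

For a subset $S$ of this block, let $O_S$ agree with the fixed blocks, equal $S$ on this block, and be empty elsewhere. To *commit to $S$* means to fix, according to $O_S$, this block and every block which machine $i$ can query in its first $T$ steps on input $1^n$ with oracle $O_S$. There are finitely many such blocks. We distinguish two cases.

*Case 1.* For some clean $S$, machine $i$ on $1^n$ with oracle $O_S$ either has a run which has not halted after $T$ steps, or outputs the majority bit of $S$ with probability less than $2/3$. Commit to this $S$.

*Case 2.* Otherwise. We first observe that all runs halt within $T$ steps for *every* $S$, clean or not. The first $T$ steps of a run query a set $Z$ of at most $T$ points of the block. The set $S\cap Z$ is clean. With the same coins and the oracle $O_{S\cap Z}$, the machine performs the same steps, and by assumption it halts within them.

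Let $f(S)$ be the acceptance probability with oracle $O_S$. Since $f(\emptyset)\le1/3$, there is an inclusion-maximal $S$ with $f(S)\le1/3$. Its density is less than $2/3$, as otherwise $f(S)\ge2/3$. So more than $2^n/3>3T$ points of the block lie outside $S$.

With oracle $O_S$, the probabilities of querying the individual points sum to at most $T$. Hence some point $z\notin S$ of the block is queried with probability less than $1/3$. It follows that $f(S\cup\{z\})<2/3$, while maximality gives $f(S\cup\{z\})>1/3$. Commit to $S\cup\{z\}$ and declare $e$ dead. Machine $i$ is then output by enumerator $e$, and is not bounded-error.

This completes the construction. Suppose that, relative to $O$, enumerator $e$ produces a listing of BPP by machines with worst-case polynomial time. Then $e$ is never declared dead. So all its blocks are clean, and $L_e\in\mathrm{BPP}^O$.

Some listed machine $i$ therefore decides $L_e$, within $jn^j$ steps for some $j$ and all $n\ge1$. Every block is eventually fixed, so the construction acts on $(e,i,j)$ at some stage. Since $e$ is not declared dead, Case 1 applies at that stage. Thus machine $i$ either exceeds its time bound or fails to decide $L_e$ on $1^n$, a contradiction. ∎
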